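\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\ZERO}{\mathbf{0}}
\newcommand{\BF}[1]{{\bf\boldmath #1\unboldmath}}
\newcommand{\B}{\{0,1\}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}

\title{Fixing and synchronizing networks asynchronously\\ in the worst case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A network with $n$ components and $q$ values per component defines an asynchronous automaton with $N=q^n$ states, in which the letter $i$ updates the $i$th component. Aracena, Gadouleau, Richard and Salinas studied the words that send every state of this automaton to a fixed point, and proposed to investigate \v{C}ern\'y's conjecture within this class of automata. Firstly, we prove that for every $q\geq 3$ the restricted problem is as hard as the unrestricted one: every two-letter automaton with $m$ states is simulated, with no shortcut, by a network with $O(m\log m)$ states. Hence the two problems have the same exponent, and the maximum fixing length is $N^2$ up to a factor $O(n)$. Secondly, we turn to Boolean networks, where the mechanism behind this simulation is provably unavailable. We construct a Boolean network with fixing length $\Omega(N^{3/2})$, whereas the known example has fixing length $N-1$. Conversely, we prove that the exponent $3/2$ is optimal in a class that contains our construction and all the networks whose cycles are reversible. For that we show that an $m$-state automaton with a zero, whose $k$ letters act as involutions on the states they do not send to zero, has a reset word of length $O(\sqrt{k}\,m^{3/2})$. \v{C}ern\'y's conjecture for Boolean networks remains open.
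\end{abstract}

\section{Introduction}

Let $q\geq 2$ and $A:=\{0,\dots,q-1\}$. A \BF{$q$-ary network} with $n$ components is a function
\[
f:A^n\to A^n,\qquad x\mapsto (f_1(x),\dots,f_n(x)),
\]
and it is \BF{Boolean} if $q=2$. Both Boolean and multi-valued networks are classical models of gene regulation \cite{TA90}, where components are usually updated one at a time. Updating component $i$ replaces the state $x$ by
\[
f^i(x):=(x_1,\dots,x_{i-1},f_i(x),x_{i+1},\dots,x_n).
\]
The maps $f^1,\dots,f^n$ form the \BF{asynchronous automaton} of $f$. Its alphabet is $[n]:=\{1,\dots,n\}$ and its number of states is denoted $N:=q^n$ throughout. For a word $w$ over $[n]$, we write $f^w(x)$ for the state reached from $x$ by reading $w$ from left to right.

\begin{definition}
A word $w$ \BF{fixes} $f$ if every state in the image of $f^w$ is a fixed point of $f$, and it \BF{synchronizes} $f$ if $f^w$ is constant. When such words exist, $f$ is \BF{fixable}, respectively \BF{synchronizing}, and their minimum length is the \BF{fixing length} $\lambda(f)$, respectively the \BF{reset threshold} $\rho(f)$. The largest values of $\lambda(f)$ and $\rho(f)$ over the $q$-ary networks with $n$ components are denoted $\lambda_q(n)$ and $\rho_q(n)$.
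\end{definition}

The two notions coincide if $f$ has exactly one fixed point. Fixing words were introduced by Aracena, Gadouleau, Richard and Salinas \cite{AGRS20}, who concentrated on families of networks with short fixing words. For the worst case, they gave a Boolean network with fixing length $2^n-1$, and they ended their paper by asking what can be said about \v{C}ern\'y's conjecture for asynchronous automata of Boolean networks. Gadouleau and Richard \cite{GR18} proved that the Boolean networks with acyclic asynchronous dynamics can all be fixed by a single word of length $O(n2^n)$. Aracena, Richard and Salinas \cite{ARS23} obtained synchronizing words far below \v{C}ern\'y's bound for a class of and-or networks. We know of no earlier Boolean network whose fixing length or reset threshold exceeds $N$ by more than a polynomial in $n$.

\v{C}ern\'y's conjecture \cite{C64} asserts that every synchronizing automaton with $m$ states has a reset word of length at most $(m-1)^2$; see \cite{V22,S26} for surveys. All the known general upper bounds are cubic \cite{P83,S19,WD26}, and this is so even for two letters. Let $C(m)$ be the largest reset threshold of a synchronizing two-letter automaton with at most $m$ states.

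Asynchronous automata look very special, since each letter changes a single coordinate, and one may hope that the problem is easier for them. Our first main result shows that it is not, as soon as components take three values.

\begin{theorem}\label{thm:main1}
For every $q\geq 3$ there is $\kappa>0$ such that, for $n$ sufficiently large,
\[
n\,\big(C(\kappa N/n)-1\big)\leq \rho_q(n)\leq C(nN).
\]
\end{theorem}

Thus \v{C}ern\'y's conjecture for ternary networks would give $C(m)=O(m^2\log m)$, and any bound $O(N^{3-\varepsilon})$ for ternary networks would break the cubic barrier for all automata over a fixed alphabet. The same construction determines the maximum fixing length up to a factor $O(n)$.

\begin{theorem}\label{thm:main2}
For every $q\geq 3$ there is $\kappa>0$ such that $\kappa N^2/n\leq\lambda_q(n)\leq N^2/2$ for $n$ sufficiently large.
\end{theorem}

The simulation relies on the fact that a component with three values can change in two ways. A state can thus record that a letter has been read, and compute something at the same time. We show that this is impossible with two values. Nevertheless, Boolean networks can be exponentially slower than the example of \cite{AGRS20}.

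\begin{theorem}\label{thm:main3}
For every $n\geq 6$, there is a fixable Boolean network with $n$ components and a unique fixed point whose fixing length is at least $2^{3n/2}/100$.
\end{theorem}

Our last main result shows that $3/2$ is the right exponent for the \emph{clocked} networks, defined in Section~\ref{sec:clocked}. Roughly, these are the networks in which the irreversible transitions lying on cycles all come from autonomous subnetworks that are quick to reset. They include the networks of Theorem~\ref{thm:main3}, and all the networks in which every transition lying on a cycle is reversible.

\begin{theorem}\label{thm:main4}
Every fixable clocked Boolean network with $n$ components has fixing length at most $10\sqrt{n}\,2^{3n/2}$.
\end{theorem}

We deduce it from a result on arbitrary automata, Theorem~\ref{thm:involutions}, proved by averaging over random sets of states.

These results fall short of a full answer in the Boolean case. We do not prove \v{C}ern\'y's conjecture for Boolean networks, and outside the clocked class we have no better upper bound on the fixing length than $N^2/2$.

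Several ingredients come from earlier work. The simulation uses the memoryless programs of Burckel, Gioan and Thom\'e \cite{BGT14}, and Theorem~\ref{thm:main2} applies it to the automata of Martyugin \cite{M08}. The network of Theorem~\ref{thm:main3} is built around Rystsov's path of transpositions \cite{R97}. A transfer of slow synchronization to another restricted class, the automata with idempotent letters, was obtained by Volkov \cite{V19}.

Section~\ref{sec:preliminaries} collects definitions and two standard bounds. Theorems~\ref{thm:main1} and~\ref{thm:main2} are proved in Section~\ref{sec:ternary}, and Theorems~\ref{thm:main3} and~\ref{thm:main4} in Section~\ref{sec:boolean}. Section~\ref{sec:conclusion} summarizes the bounds and states what remains open.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Definitions and notation}

Automata are finite, deterministic and complete. The action of a word $u$ on a state $x$ of an automaton $\A$ is written $x\cdot u$. A \BF{reset word} sends all the states to the same state, and $\rho(\A)$ is the minimum length of a reset word. A \BF{zero} is a state fixed by every letter.

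A \BF{transition} of a network $f$ is a pair $x\to f^i(x)$ with $f^i(x)\neq x$, and $i$ is its \BF{letter}. It is \BF{reversible} if $f^i(x)\to x$ is also a transition. The transitions are the edges of the \BF{asynchronous graph} of $f$. We shall define networks by listing their transitions. Any list is valid, provided that each transition changes one component and that there is at most one transition for each state and each letter.

A \BF{cyclic Gray code} is a cyclic ordering of $A^c$ in which consecutive elements differ in exactly one component. It is well known that such codes exist for all $q\geq 2$ and $c\geq 2$. Given one, we identify $A^c$ with the integers modulo $q^c$. For Boolean states, addition is componentwise modulo two, and $e_i$ is the $i$th unit vector.

\subsection{Two standard bounds}

The first bound is Rystsov's argument for automata with a zero \cite{R97}.

\begin{proposition}\label{pro:quadratic}
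A network $f$ is fixable if and only if every state has a path to a fixed point. In that case $\lambda(f)\leq N(N-1)/2$.
\end{proposition}

\begin{proof}
The condition is clearly necessary. Suppose that it holds, and that the image of $f^w$ contains exactly $k\geq 1$ states that are not fixed points. A shortest path from this set of $k$ states to a fixed point meets the set only once, so its length is at most $N-k$. Appending its letters to $w$ decreases $k$. Hence $\lambda(f)\leq\sum_{k=1}^{N-1}(N-k)$.
\end{proof}

The second is the usual reduction to two letters, used for instance in \cite{B14}.

\begin{lemma}\label{lem:binary}
If $\A$ is a synchronizing automaton with $m$ states and $k$ letters, then $\rho(\A)\leq C(km)$.
\end{lemma}

\begin{proof}
Let $[k]$ be the alphabet of $\A$. On the pairs $(x,j)$, where $x$ is a state of $\A$ and $j\in[k]$, let the letters $\alpha$ and $\beta$ act by
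\[
(x,j)\cdot\alpha:=(x,\min(j+1,k)),\qquad (x,j)\cdot\beta:=(x\cdot j,1).
\]
The letter $\beta$ sets the second coordinate to $1$, and on such pairs $\alpha^{j-1}\beta$ acts as the letter $j$. So the new automaton is synchronizing. Any of its reset words acts on the first coordinate of the pairs $(x,1)$ as a reset word of $\A$ which is no longer.
\end{proof}

\section{Networks with at least three values}\label{sec:ternary}

In this section $q\geq 3$ is fixed, and $\A$ is an automaton with set of states $A^d$ and alphabet $\{1,2\}$. We construct a network that simulates $\A$.

It is easy to make a network run a program, with a counter that advances once the current instruction has been carried out. The difficulty is that an instruction may leave some states unchanged. These states can then advance while the others wait, so that different states end up simulating different words, and this creates shortcuts. We therefore need a program in which \emph{every instruction changes every state} on which it is run.

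\subsection{A program that always moves}

We start from the following result.

\begin{theorem}[Burckel, Gioan and Thom\'e \cite{BGT14}; see also \cite{GR15}]\label{thm:memoryless}
For every finite set $A$, every map from $A^d$ to itself is a composition of at most $4d-3$ maps, each of which changes only one coordinate.
\end{theorem}

We apply it to both letters of $\A$ and concatenate the two programs. This gives a non-empty list of at most $8d$ \BF{steps} of the form
\[
x_i\leftarrow g(x,b),
\]
which transform $x$ into $x\cdot b$ for each $b\in\{1,2\}$: the steps belonging to the other letter are given the value $g(x,b)=x_i$. For the other values of $b\in A$, the functions $g$ are arbitrary.

Let $h:=\lceil 2\log_2q\rceil$ and fix an injection $\gamma:A^2\to\{1,2\}^h$. Let $\mu,\nu:A^h\to A$ be any functions such that $\mu(\gamma(a,a'))=a$ and $\nu(\gamma(a,a'))=a'$ for all $a,a'\in A$.

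The \BF{memory} consists of the data $x\in A^d$, a scratch vector $y\in A^h$, and one register $b\in A$. An \BF{instruction} assigns to one register of the memory a function of the \emph{other} registers. We replace each step $x_i\leftarrow g(x,b)$ by the following $2h+2$ instructions:
\begin{enumerate}
\item $y_j\leftarrow\gamma_j(x_i,g(x,b))$, for $j=1,\dots,h$;
\item $x_i\leftarrow\min\big(A\setminus\{\mu(y),\nu(y)\}\big)$;
\item $x_i\leftarrow\nu(y)$;
\item $y_j\leftarrow 0$, for $j=1,\dots,h$.
\end{enumerate}
The second item makes sense because $q\geq 3$. After the last step, we append the instruction $b\leftarrow 0$. This defines the \BF{program}, which has at most $16(h+1)d+1$ instructions.

\begin{lemma}\label{lem:program}
If $b\in\{1,2\}$, the program transforms the memory $(x,y,b)$ into $(x\cdot b,\ZERO,0)$. If moreover $y=\ZERO$, then every instruction changes the value of its register.
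\end{lemma}

\begin{proof}
Consider one step. After item 1, $\mu(y)$ is the old value of $x_i$ and $\nu(y)=g(x,b)$. Hence items 2 to 4 perform the step and leave $y=\ZERO$. This proves the first assertion.

Suppose that the step starts with $y=\ZERO$. Item 1 changes each $y_j$ from $0$ to $1$ or $2$, and item 4 changes it back. Item 2 changes $x_i$ from $\mu(y)$ to a value different from both $\mu(y)$ and $\nu(y)$, so item 3 changes it again. Finally, $b\leftarrow 0$ changes $b$.
\end{proof}

\subsection{The simulating network}

Let $c\geq 2$ be such that $P:=q^c\geq 16(h+1)d+2$. We add to the memory a \BF{counter} $p\in A^c$, identified with an integer modulo $P$ through a cyclic Gray code. Let $c_p$ be the letter of the component that changes between $p$ and $p+1$. Since the code uses at least two components, we can choose its origin so that
\begin{equation}\label{eq:origin}
c_{P-1}\neq c_0.
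\end{equation}
We attach the instructions, in order, to distinct counter values in $\{1,\dots,P-1\}$, the instruction $b\leftarrow 0$ being attached to $P-1$. Some values may carry no instruction.

The network $f$ has $n=d+h+1+c$ components and states $(x,y,b,p)$. Its transitions are as follows.
\begin{itemize}
\item Let $p=0$. The register $b$ goes to $1$ if $b=0$, and to $2$ if $b\notin\{0,2\}$. The counter goes to $1$ if $b\in\{1,2\}$. There is no other transition.
\item Let $p\neq 0$. If $p$ carries an instruction that would change its register, the only transition performs this instruction. Otherwise, the only transition is $p\to p+1$.
\end{itemize}
Note that every state has an outgoing transition. We write $\beta$ for the letter that updates $b$, and we call $[x]:=(x,\ZERO,0,0)$ a \BF{clean} state. Let $r_p$ be the letter of the register assigned at $p$, or the empty word if $p$ carries no instruction, and let
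\[
\Omega:=c_0\,r_1c_1\,r_2c_2\cdots r_{P-1}c_{P-1}.
\]
An instruction does not depend on the register it assigns, so once it has been performed the counter can advance. By Lemma~\ref{lem:program}, $\Omega$ therefore sends $(x,y,b,0)$ to $[x\cdot b]$ whenever $b\in\{1,2\}$. In particular,
\begin{equation}\label{eq:simulation}
f^{\beta\Omega}([x])=[x\cdot 1],\qquad f^{\beta\beta\Omega}([x])=[x\cdot 2].
\end{equation}

\begin{lemma}\label{lem:clean}
Some word sends every state of $f$ to a clean state.
\end{lemma}

\begin{proof}
Without the letter $\beta$, the register $b$ is constant, so the counter cannot pass both $P-1$ and $0$, and only finitely many transitions are possible. Hence, by reading all the letters other than $\beta$ sufficiently many times, we bring each state to a state whose only transition has letter $\beta$. Such a state has either $p=P-1$ and $b\neq 0$, or $p=0$ and $b\notin\{1,2\}$.

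We then read $\beta c_{P-1}$. The states of the first kind arrive at $p=0$, and those of the second kind stay there by \eqref{eq:origin}. Next, $\beta\beta$ sets $b=2$ in all the states, and $\Omega$ makes them clean.
\end{proof}

The next lemma says that the simulation has no shortcut.

\begin{lemma}\label{lem:lockstep}
For every word $w$ over $[n]$, there are a word $u$ over $\{1,2\}$ with $P|u|\leq|w|$, a letter $a\in\{1,2\}$ and a word $w'$ over $[n]$ such that, for every $x\in A^d$:
\begin{enumerate}
\item every clean state visited while reading $w$ from $[x]$ is of the form $[x\cdot u']$, where $u'$ is a prefix of $u$;
\item $f^{ww'}([x])=[x\cdot ua]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call \emph{lap} the part of a trajectory between two successive arrivals at a clean state. In a lap, the transitions available while $p=0$ depend only on $b$. The letter $c_0$ then leaves $p=0$, with $b\in\{1,2\}$ and $y=\ZERO$. From there to the end of the lap, each state has exactly one transition. By the second assertion of Lemma~\ref{lem:program}, the letters of these transitions are the successive letters of $\Omega$, whatever the data.

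So the progress within a lap is described by the value of $b$ and by the prefix of $\Omega$ already performed, and the effect of a letter on this description does not depend on the data. Consequently, when $w$ is read, all the states $[x]$ complete their laps at the same times and with the same values of $b$. Let $u$ be the sequence of these values, over the completed laps. Each lap contains $P$ transitions of the counter, so $P|u|\leq|w|$, and the first assertion follows from Lemma~\ref{lem:program}. For the second, let $w'$ complete the current lap, and let $a$ be the value of $b$ in that lap.
\end{proof}

\begin{proposition}\label{pro:simulation}
If $\A$ is synchronizing, then $f$ is synchronizing and $\rho(f)\geq P(\rho(\A)-1)$. If moreover $\A$ has a zero, then there is a fixable network $f'$ with $n$ components and a unique fixed point such that $\lambda(f')\geq P\rho(\A)$.
\end{proposition}

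\begin{proof}
By Lemma~\ref{lem:clean} and \eqref{eq:simulation}, $f$ is synchronizing. If $w$ synchronizes $f$, then so does $ww'$, and the second assertion of Lemma~\ref{lem:lockstep} shows that $ua$ is a reset word of $\A$. Thus $|w|\geq P|u|\geq P(\rho(\A)-1)$.

Let $z$ be a zero of $\A$, and let $f'$ be obtained from $f$ by deleting the transition that leaves $[z]$. Then $[z]$ is the only fixed point of $f'$, and the trajectories of $f$ and $f'$ coincide until they reach it. By Lemma~\ref{lem:clean} and \eqref{eq:simulation}, every state has a path to $[z]$, so $f'$ is fixable.

If $w$ fixes $f'$, then in $f$ each state $[x]$ visits $[z]$ while $w$ is read. By the first assertion of Lemma~\ref{lem:lockstep}, $x\cdot u'=z$ for some prefix $u'$ of $u$, and so $x\cdot u=z$. Hence $u$ is a reset word of $\A$, and $|w|\geq P\rho(\A)$.
\end{proof}

\subsection{Reset thresholds and fixing lengths}

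Given a large integer $n$, let $c$ be the least integer with $P=q^c\geq 16(h+1)n+2$, and let $d:=n-c-h-1$. The construction applies with these parameters, and
\begin{equation}\label{eq:parameters}
n\leq P=O(n),\qquad q^d=\frac{N}{q^{h+1}P}=\Theta(N/n),
\end{equation}
where the implied constants depend only on $q$.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The upper bound is Lemma~\ref{lem:binary}. For the lower bound, take a synchronizing two-letter automaton with at most $q^d$ states and reset threshold $C(q^d)$. Complete it to exactly $q^d$ states by adding new states, which both letters send to a given old state. It remains synchronizing, and its reset threshold does not decrease. Proposition~\ref{pro:simulation} gives $\rho_q(n)\geq P(C(q^d)-1)$, and we conclude with \eqref{eq:parameters}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The upper bound is Proposition~\ref{pro:quadratic}. Martyugin \cite{M08} constructed, for every $m\geq 8$, a synchronizing two-letter automaton with $m$ states, a zero, and reset threshold $\lceil(m^2+6m-16)/4\rceil\geq m^2/4$. With $m=q^d$, Proposition~\ref{pro:simulation} and \eqref{eq:parameters} give $\lambda_q(n)\geq Pq^{2d}/4=\Omega(N^2/n)$.
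\end{proof}

\begin{corollary}
Let $q\geq 3$ and $\alpha\geq 2$. If $\rho_q(n)=O(N^\alpha)$, then $C(m)=O(m^\alpha\log^{\alpha-1}m)$. Furthermore,
\[
\limsup_{n\to\infty}\frac{\log\rho_q(n)}{\log N}=\limsup_{m\to\infty}\frac{\log C(m)}{\log m}.
\]
\end{corollary}

\begin{proof}
Given a large $m$, let $n$ be the least large integer with $\kappa q^n/n\geq m$. Then $n=\Theta(\log m)$ and $N=\Theta(m\log m)$, and Theorem~\ref{thm:main1} gives $C(m)\leq 1+\rho_q(n)/n$. This proves the first assertion and one inequality between the two limits. The other inequality follows from $\rho_q(n)\leq C(nN)$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:binary}, the bounds on $C(m)$ extend to any fixed alphabet. Moreover, the case $q=4$ is that of Boolean networks whose components are updated in fixed pairs. So the slightest synchronicity already makes the Boolean problem as hard as the general one.
\end{remark}

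\section{Boolean networks}\label{sec:boolean}

\subsection{Why the simulation needs three values}

In Lemma~\ref{lem:lockstep}, the states reachable from clean states are grouped into classes according to their progress in the lap, and each letter maps a class into a class. Completing a lap forces the data to undergo a prescribed map, which can be arbitrary. In a Boolean network, only translations can be forced in this way.

\begin{proposition}\label{pro:rigid}
Let $f$ be a Boolean network. Suppose that a set of states is partitioned into classes in such a way that each letter maps each class into a class. If a word $w$ maps a class $X$ into a class $Y$, then some subsequence of $w$ maps $X$ into $Y$ and acts on $X$ as a translation $x\mapsto x+t$.
\end{proposition}

\begin{proof}
Follow the class of $X$ along $w$, and delete the letters that do not change it. The remaining word $i_1\dots i_\ell$ still maps $X$ into $Y$. Each of its letters changes the current class, so it changes every state of that class, and a Boolean component can change in only one way. Thus it acts on $X$ by adding $e_{i_1}+\dots+e_{i_\ell}$.
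\end{proof}

A Boolean counter can therefore make an operation on the data \emph{available}, but it cannot make it \emph{compulsory}. This is still enough to be slow, provided that the operations are made available one at a time.

\subsection{A network with fixing length of order $2^{3n/2}$}\label{sec:lower}

Let $d\geq 2$ and $m:=2^d$. We identify $\B^d$ with $\{0,\dots,m-1\}$ through a cyclic Gray code starting at $\ZERO$. The network $f$ has $2d+2$ components and states $(y,p,s)$, with a \BF{position} $y\in\B^d$, a \BF{counter} $p\in\B^d$ and a \BF{flag} $s\in\B^2$.

If $y=0$, we set $f(y,p,s):=\ZERO$. If $y\neq 0$, the state is \BF{alive}, and its transitions are the following, where the counter is taken modulo $m$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\text{flag}&\text{counter and flag}&\text{position}\\\hline
00& p\to p+1;\quad s\to 10&\\
10& s\to 11& y\to y-1\text{ if }y=p;\quad y\to y+1\text{ if }y=p-1\text{ and }p\geq 2\\
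11& p\to p+1\text{ if }p\neq 0;\quad s\to 01\text{ if }p=0&\\
01& s\to 00&
\end{array}
\]
Thus, once per turn of the counter, we may raise the flag and exchange the positions $p-1$ and $p$. The position $0$ is never left.

\begin{proposition}\label{pro:lower}
The network $f$ is fixable, its only fixed point is $\ZERO$, and $\lambda(f)\geq m^3/4$.
\end{proposition}

\begin{proof}
Every state other than $\ZERO$ has a transition. From an alive state, we can bring the flag to $00$, move the counter to $p=y$, set the flag to $10$ and decrease $y$. By repeating this we reach $y=0$, and then $\ZERO$. So $f$ is fixable.

Let $w$ be a fixing word. Place a token on each of the states $(y,0,00)$ with $1\leq y<m$, and read $w$. The transitions of $(p,s)$ do not depend on $y$ in an alive state. Hence the alive tokens always have the same counter and flag. Their positions are pairwise distinct, since each letter either fixes all the positions, or exchanges two non-zero positions, or sends the position $1$ to $0$.

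Call \emph{opening} a maximal time interval during which the alive tokens have flag $10$ and counter $p\neq 0$. Positions change only during openings. During an opening, $p$ is constant and tokens only move between $p-1$ and $p$. At most one token is at $p$ when the opening starts, so the sum of the positions decreases by at most one. This sum goes from $m(m-1)/2$ to $0$, so there are at least $m(m-1)/2$ openings.

After an opening, the flag goes to $11$, and it keeps this value until the counter returns to $0$. So the counter passes from $m-1$ to $0$ between any two openings. It starts at $0$ and only moves forward, and therefore
\[
|w|\geq m\left(\frac{m(m-1)}{2}-1\right)\geq\frac{m^3}{4},
\]
since $m\geq 4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
If $n=2d+2$, then $m^3/4=2^{3n/2}/32$. If $n=2d+3$, we add a component whose local function is constantly $0$ and on which nothing depends. The network remains fixable with a unique fixed point, its fixing length does not decrease, and $m^3/4\geq 2^{3n/2}/100$.
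\end{proof}

\subsection{Automata made of involutions}

The construction has two parts: an automaton with $m$ states and about $m$ letters, which needs about $m^2$ letters to be emptied, and a counter with about $m$ states, which selects these letters. Using fewer letters would make the selection cheaper. The next theorem shows that the automaton would then be emptied faster, which exactly offsets the saving.

\begin{theorem}\label{thm:involutions}
Let $\A$ be a synchronizing automaton with a zero, $m$ other states and $k$ letters. Suppose that each letter acts as an involution on the set of states that it does not send to zero. Then
\[
\rho(\A)\leq 2m+\pi\sqrt{k/2}\;m^{3/2}.
\]
\end{theorem}

\begin{proof}
Let $V$ be the set of non-zero states. For a letter $a$, let $E_a\subseteq V$ be the set of states that $a$ sends to zero. Let $\sigma_a$ be the involution of $V$ that fixes each state of $E_a$ and agrees with $a$ elsewhere.

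For $S\subseteq V$, let $\ell(S)$ be the minimum length of a word sending all the states of $S$ to zero. Then $\ell$ is monotone, $\ell(\emptyset)=0$ and $\ell(V)=\rho(\A)$. Reading $a$ first, we get
\[
\ell(S)\leq 1+\ell(\sigma_a(S\setminus E_a))\leq 1+\ell(\sigma_a(S)).
\]
Since $\sigma_a$ is an involution, it follows that
\begin{equation}\label{eq:lipschitz}
|\ell(\sigma_a(S))-\ell(S)|\leq 1.
\end{equation}
It also follows that, for every $x\in E_a$,
\begin{equation}\label{eq:exit}
\ell(S\cup\{x\})\leq 1+\ell(\sigma_a(S\setminus\{x\}))\leq 2+\ell(S\setminus\{x\}).
\end{equation}

Let $0<t<1$, and let $S$ contain each state of $V$ independently with probability $t$. For a real function $\varphi$ on the subsets of $V$, we set
\[
D_x\varphi:=\E\big[\varphi(S\cup\{x\})-\varphi(S\setminus\{x\})\big],\qquad g_t(x):=D_x\ell.
\]
Thus $g_t(x)$ is the average cost of having to deal with the additional state $x$. We show that it varies slowly along the transitions.

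The random variables $\chi_x:=(\mathbf{1}_{x\in S}-t)/\sqrt{t(1-t)}$, for $x\in V$, are orthonormal, and $\E[\varphi(S)\chi_x]=\sqrt{t(1-t)}\,D_x\varphi$. By Bessel's inequality,
\[
t(1-t)\sum_{x\in V}(D_x\varphi)^2\leq\E[\varphi(S)^2].
\]
We apply this to $\varphi(S):=\ell(\sigma_a(S))-\ell(S)$. Since $\sigma_a(S)$ has the same distribution as $S$, we have $D_x\varphi=g_t(\sigma_a(x))-g_t(x)$. By \eqref{eq:lipschitz}, we obtain
\[
\sum_{x\in V}\big(g_t(\sigma_a(x))-g_t(x)\big)^2\leq\frac{1}{t(1-t)}.
\]
Let $G$ be the undirected graph on $V$ whose edges are the pairs exchanged by some $\sigma_a$. Each pair exchanged by $\sigma_a$ appears twice in the sum above. Summing over the $k$ letters gives
\begin{equation}\label{eq:energy}
\sum_{\{x,y\}\in E(G)}\big(g_t(x)-g_t(y)\big)^2\leq\frac{k}{2t(1-t)}.
\end{equation}

Every $x\in V$ can be sent to zero, so $G$ has a path with fewer than $m$ edges from $x$ to a state $y$ of some $E_a$. By \eqref{eq:exit}, $g_t(y)\leq 2$. The Cauchy--Schwarz inequality along the path and \eqref{eq:energy} then yield
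\[
g_t(x)\leq 2+\sqrt{\frac{km}{2t(1-t)}}.
\]
Finally, the derivative of $\E[\ell(S)]$ with respect to $t$ is $\sum_xg_t(x)$, by the Margulis--Russo formula (see \cite{O14}). Since $\int_0^1(t(1-t))^{-1/2}\,dt=\pi$, we conclude that
\[
\rho(\A)=\ell(V)-\ell(\emptyset)=\int_0^1\sum_{x\in V}g_t(x)\,dt\leq 2m+\pi\sqrt{k/2}\;m^{3/2}.\qedhere
\]
\end{proof}

\begin{remark}
For $k=m$, the bound is sharp up to a constant factor, by Rystsov's path of transpositions \cite{R97}. For $k=2$, Martyugin's automata show that some hypothesis on the letters is necessary.
\end{remark}

\subsection{Clocked networks}\label{sec:clocked}

For a state $x$ and $I\subseteq[n]$, we write $x_I$ for the restriction of $x$ to the components in $I$.

\begin{definition}[Clocked networks]
Let $f$ be a Boolean network and let $X$ be a strong component of its asynchronous graph. A \BF{clock} for $X$ is a set $I\subseteq[n]$ such that:
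\begin{enumerate}
\item for every $i\in I$, we have $f^i(X)\subseteq X$, and on $X$ the value $f_i(x)$ depends only on $x_I$;
\item every transition between two states of $X$ whose letter is not in $I$ is reversible.
\end{enumerate}
The letters of $I$ then act on $\{x_I:x\in X\}$, and this defines the \BF{clock automaton}. We say that $f$ is \BF{clocked} if every strong component $X$ has a clock whose automaton has a reset word of length at most $|X|^{3/2}$.
\end{definition}

If all the transitions inside $X$ are reversible, then $I=\emptyset$ is a clock, and its automaton has a single state. So a network is clocked as soon as every transition lying on a cycle is reversible. This includes the networks with an acyclic asynchronous graph, considered in \cite{GR18}.

\begin{proposition}
The networks constructed in Section~\ref{sec:lower} are clocked.
\end{proposition}

\begin{proof}
Consider first the network with $2d+2$ components. Let $K$ be the set of pairs $(p,s)$ with $s\neq 01$ or $p=0$. The only strong component with several states is $X=\{1,\dots,m-1\}\times K$. The components of $p$ and $s$ form a clock for $X$, whose automaton has set of states $K$.

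Let $\alpha$ and $\beta$ be the letters of the first and second bits of the flag, and let $c_p$ be the letter of the transition $p\to p+1$. We have $c_0\neq c_1$, since $m\geq 4$. The word $\alpha\beta$ sends each state of $K$ to $(0,00)$ or to a state with flag $11$. The word $c_0c_1\dots c_{m-1}$ then sends these states to $(0,00)$ or $(0,11)$. Finally, $c_0\alpha\beta c_0\alpha\beta$ sends both of them to $(1,11)$. So the clock automaton has a reset word of length $m+8\leq|X|^{3/2}$.

Adding a constant component produces two copies of each strong component, and the same clocks work.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
Let $X$ be a strong component that is not a fixed point, and let $I$ be a clock for $X$ as in the definition. We first construct a word of length at most $10\sqrt n\,|X|^{3/2}$ that sends every state of $X$ outside $X$.

Let $K$ be the set of states of the clock automaton, and let $J:=[n]\setminus I$. This automaton is strongly connected, because $X$ is. Its letters preserve $X$ and do not change $x_J$. Hence $X=K\times V$ for some $V\subseteq\B^J$. Let $L:=|K|$ and $m:=|V|$. A reset word of the clock automaton, of length at most $|X|^{3/2}$, sends $X$ into $\{z_0\}\times V$ for some $z_0\in K$.

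For $z\in K$ and $j\in J$, let $w_{z,j}$ be the word made of a shortest word over $I$ leading from $z_0$ to $z$, the letter $j$, and a shortest word over $I$ leading back to $z_0$. Its length is less than $2L$. It sends the state $(z_0,y)$ outside $X$ if $f^j(z,y)\notin X$. On the remaining states of $\{z_0\}\times V$ it acts as an involution, by the second condition in the definition of a clock.

We regard the words $w_{z,j}$ as the letters of an automaton on $V\cup\{0\}$, where the zero stands for all the states outside $X$. This is legitimate because a trajectory that leaves a strong component never comes back. The automaton has at most $Ln$ letters.

Since $f$ is fixable, every state $(z_0,y)$ has a path that leaves $X$. In this path, we drop the letters of $I$, and we replace each letter $j\in J$, read when the clock is at $z$, by $w_{z,j}$. The resulting word sends $y$ to zero. So every state can be sent to zero, and the automaton is synchronizing. By Theorem~\ref{thm:involutions}, all the states of $\{z_0\}\times V$ are sent outside $X$ by a word over $[n]$ of length at most
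\[
2L\left(2m+\pi\sqrt{Ln/2}\;m^{3/2}\right)=4|X|+\pi\sqrt{2n}\,|X|^{3/2}\leq 9\sqrt n\,|X|^{3/2}.
\]
Together with the reset word of the clock, this gives the required word.

We now concatenate these words, following a topological order of the strong components. Once the word of $X$ has been read, the image contains no state of $X$, and it never does again. At the end, only fixed points remain. The total length is at most $10\sqrt n\sum_X|X|^{3/2}\leq 10\sqrt n\,N^{3/2}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have studied how slowly a network can be fixed or synchronized by asynchronous updates. The bounds are gathered in Table~\ref{table:summary}. For $q\geq 3$, the maximum fixing length is known up to a factor $O(n)$, and the \v{C}ern\'y problem is equivalent, up to logarithmic factors, to the problem for arbitrary automata over a fixed alphabet. If asynchronous automata are easier to synchronize than general ones, this can therefore only be due to the components being Boolean.

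\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{|l|l||l|l|}
\hline
Networks & Maximum of & Lower bound & Upper bound\\
\hline
$q\geq 3$ & reset threshold & $n\,(C(\kappa N/n)-1)$ & $C(nN)$\\
$q\geq 3$ & fixing length & $\kappa N^2/n$ & $N^2/2$\\
Boolean & reset threshold & $N^{3/2}/100$ & $O(N^3)$\\
Boolean & fixing length & $N^{3/2}/100$ & $N^2/2$\\
Boolean, clocked & fixing length & $N^{3/2}/100$ & $10\sqrt n\,N^{3/2}$\\
\hline
\end{tabular}
\caption{Worst-case lengths for networks with $n$ components and $N=q^n$ states.}\label{table:summary}
\end{table}

In the Boolean case, Proposition~\ref{pro:rigid} rules out the mechanism that gives quadratic lengths for larger alphabets, and Theorem~\ref{thm:main4} shows that clocks and reversible transitions cannot exceed the exponent $3/2$. This suggests the following question: {\em are the maximum fixing length and the maximum reset threshold of a Boolean network with $n$ components both $2^{3n/2+o(n)}$?} A positive answer would prove \v{C}ern\'y's conjecture for all large Boolean networks, with an exponential margin. Even a bound $2^{(2-\varepsilon)n}$ on the fixing length would be interesting, since by Theorem~\ref{thm:main2} it would separate Boolean networks from all the others.

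\end{document}
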